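# Self-dual hypertrees in even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tutte showed that the number of spanning trees of an antipodally self-dual plane graph is the square of the number of its self-dual spanning trees. Kalai asked for an analog for $k$-dimensional trees on $2k+2$ vertices. Maxwell found it for odd $k$, and extended it to antipodally self-dual cell spheres of dimension $2k$. In this paper we settle the case of even $k$. Maxwell's identity fails for every even $k\ge2$. It becomes true when the order of the torsion group of each self-dual tree is replaced by the square of a Gauss sum on that group. On the simplex this gives a product formula, which we refine by vertex degrees. On a general sphere it expresses the tree number as a sum of two squares, and we show that this number need not be a square.

## 1. Introduction

Let $X$ be a regular cell complex homeomorphic to a sphere. A set $T$ of $k$-cells of $X$ is a *$k$-tree* if, together with the $(k-1)$-skeleton of $X$, it forms a rationally acyclic complex. The reduced integral homology group of this complex in degree $k-1$ is then finite, and we denote it by $H(T)$. The $k$th tree number of $X$ is

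$$\tau_k(X)=\sum_T|H(T)|^2,$$

where $T$ runs over the $k$-trees (see [2] for a survey). Kalai [4] extended Cayley's formula by proving that for the boundary $\partial\Delta_n$ of the simplex with $n$ vertices one has

$$\tau_k(\partial\Delta_n)=n^{\binom{n-2}{k}}.\tag{1.1}$$

When $n=2k+2$, the exponent in (1.1) is even, and the complement of a $k$-face is again a $k$-face. Call a $k$-tree *self-dual* if it contains exactly one face from each complementary pair.

The case $k=1$ is an instance of a theorem of Tutte [13]. It states that if the antipodal map of the 2-sphere carries a graph to its dual, then the number of spanning trees is the square of the number of self-dual spanning trees. Kalai [4, §7, Problem 3] asked about the corresponding relation between trees and self-dual trees in $\partial\Delta_{2k+2}$.

For odd $k$ the answer was given by Maxwell [7], who proved that

$$\sum_{T\text{ self-dual}}|H(T)|=(2k+2)^{\frac12\binom{2k}{k}}.\tag{1.2}$$

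More generally, she showed that for odd $k$ every antipodally self-dual sphere $X$ of dimension $2k$ satisfies

$$\tau_k(X)=\Big(\sum_{T\text{ self-dual}}|H(T)|\Big)^2.\tag{1.3}$$

Spheres of odd dimension were treated later by Martin, Maxwell, Reiner and Wilson [6]. These results leave out the spheres whose dimension is a multiple of four, and with them the even half of Kalai's problem (see Table 1.1). As far as we know, no substitute for (1.2) or (1.3) has been given in that case.

| Dimension of $X$ | Tree number | Reference |
|---|---|---|
| $2k-1$ | $\tau_k=\tau_{k-1}$ is, up to sign, the pseudodeterminant of the middle boundary map | [6] |
| $2k$, $k$ odd | $\tau_k=\big(\sum\lvert H(T)\rvert\big)^2$ | [13], [7] |
| $2k$, $k$ even | $\tau_k=\big\lvert\sum G(T)^2\big\rvert^2$ | Theorem 2.1 |

*Table 1.1. Tree numbers of antipodally self-dual spheres. The sums run over the self-dual trees.*

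The smallest even case shows what goes wrong. On six vertices, the only 2-trees with torsion are the twelve labeled triangulations of the projective plane, and all twelve are self-dual. There turn out to be 216 other self-dual 2-trees. Thus the left-hand side of (1.2) is $216+12\cdot2=240$, while the right-hand side is $216$. The projective planes ought to cancel.

They do cancel once we use the extra structure on $H(T)$. For even $k$, the torsion group of a self-dual tree carries a quadratic form, whose Gauss sum $G(T)$ has modulus $|H(T)|^{1/2}$. We prove that $G(T)^2$ is the correct weight. Six of the projective planes get weight $2i$, and the other six get weight $-2i$.

We close this introduction with the sources of our tools. As in [7], we expand a determinant over the self-dual trees. Sums of two squares are known to arise from an involutive symmetry in other settings, such as the perfect matchings of centrally symmetric planar graphs (Jockusch [3], Kuperberg [5]) and the spanning trees of self-dual planar graphs (Stoimenow [11]). Our main task is to identify the phase of each term of the determinant as an invariant of the tree. This comes down to a reciprocity law for Gauss sums of a classical kind (compare [12]). We prove it by the method of Cauchy and Kronecker, letting the argument of a theta function tend to a rational point (see [9] for the transformation theory).

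## 2. Statement of main results

From now on $k\ge2$ is even, and all cells are nonempty.

An *antipodally self-dual sphere* of dimension $2k$ is a regular cell complex $X$ homeomorphic to $S^{2k}$, together with an order-reversing involution $\sigma\mapsto\sigma^*$ of its poset of cells such that $\sigma$ and $\sigma^*$ are never comparable. The last condition says that the induced simplicial involution of the barycentric subdivision has no fixed points. In particular, it holds when that involution is the antipodal map. The basic example is $\partial\Delta_{2k+2}$, with $\sigma^*$ the complement of $\sigma$.

The $k$-cells of $X$ come in pairs $\{\sigma,\sigma^*\}$. For a set $T$ of $k$-cells, put $T^\vee=\{\sigma:\sigma^*\notin T\}$. Let $\mathrm{SD}(X)$ be the set of *self-dual* $k$-trees, those with $T=T^\vee$.

Fix an orientation of $X$. Intersecting one $k$-chain with the image of another under the involution gives a bilinear form $\omega$ on $k$-chains, written out in (3.1) below. One has $\omega(\sigma,\sigma^*)=\pm1$, and $\omega$ vanishes on all other pairs of cells. On the simplex, up to an overall sign, $\omega(\sigma,\sigma^*)$ is the sign of the permutation that lists the vertices of $\sigma$ and then those of $\sigma^*$.

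Let $T\in\mathrm{SD}(X)$. Each class in $H(T)$ is represented by $\partial x$ for some integral $k$-chain $x$ supported outside $T$. There is a unique rational $k$-chain $t$ supported in $T$ with $\partial t=\partial x$. Define

$$q_T([\partial x])=\tfrac12\,\omega(t,x)\in\mathbb Q/\mathbb Z,\qquad G(T)=\sum_{h\in H(T)}e^{2\pi i\,q_T(h)}.\tag{2.1}$$

We show in Section 3 that $q_T$ is well defined, that

$$G(T)^2\in\{\pm|H(T)|,\ \pm i|H(T)|\},\tag{2.2}$$

and that

$$G(T)^2=(-1)^{(|H(T)|-1)/2}\,|H(T)|\qquad\text{if }|H(T)|\text{ is odd}.\tag{2.3}$$

Given positive weights $w_\sigma$ on the $k$-cells, write $w(T)=\prod_{\sigma\in T}w_\sigma$ and

$$\tau_k(X;w)=\sum_T|H(T)|^2\,w(T)\,w(T^\vee),$$

where the sum is over all $k$-trees.

**Theorem 2.1.** *For every even $k\ge 2$, every antipodally self-dual sphere $X$ of dimension $2k$ and all positive weights $w$, we have*

$$\tau_k(X;w)=\Big|\sum_{T\in\mathrm{SD}(X)}G(T)^2\,w(T)\Big|^2.\tag{2.4}$$

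*In particular, $\tau_k(X)$ is a sum of two squares. It is a perfect square if $X$ has an orientation-reversing automorphism that commutes with the duality.*

The next result answers Kalai's question for even $k$. We write $\deg_T(v)$ for the number of $k$-faces of $T$ that contain the vertex $v$.

**Theorem 2.2.** *Let $k\ge2$ be even, and set $n=2k+2$, $r=\binom{2k}{k}$ and $s=\binom{2k}{k-1}$. Then*

$$\sum_{T\in\mathrm{SD}(\partial\Delta_n)}G(T)^2\prod_{v=1}^n x_v^{\deg_T(v)}=(x_1\cdots x_n)^s\,(x_1^2+\cdots+x_n^2)^{r/2}.\tag{2.5}$$

*In particular,*

$$\sum_{T\in\mathrm{SD}(\partial\Delta_n)}G(T)^2=n^{r/2}.\tag{2.6}$$

*Without the phases, we have*

$$n^{r/2}<\sum_{T\in\mathrm{SD}(\partial\Delta_n)}|H(T)|\le\big(1+\sqrt{n-1}\,\big)^r.\tag{2.7}$$

Thus (1.2) fails for every even $k$, although its left-hand side is $\big((1+o(1))n\big)^{r/2}$ as $k\to\infty$.

Finally, the perfect square in (1.3) does not survive on general spheres, whatever weights one gives to the self-dual trees.

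**Theorem 2.3.** *For every even $k\ge2$ and all positive integers $a$ and $m$, there is an antipodally self-dual sphere $X$ of dimension $2k$ with*

$$\tau_k(X)\equiv a^2+4\pmod m.\tag{2.8}$$

*Consequently, a prime $p$ has even exponent in $\tau_k(X)$ for all such spheres $X$ if and only if $p\equiv3\pmod4$.*

## 3. Proof of Theorem 2.1

Write $C$ for the group of integral $k$-chains of $X$, and $Z$ for the subgroup of cycles. Since $X$ is a sphere and $0<k<2k$, the boundaries of the $(k+1)$-cells generate $Z$.

*Step 1. The form $\omega$.* Orient all cells. A maximal chain $F=(\sigma_0<\cdots<\sigma_{2k})$ of cells is an ordered simplex of the barycentric subdivision. Let $o(F)=\pm1$ be its sign with respect to the orientation of $X$.

In the same way, the orientation of the cell $\sigma_j$ gives a sign $o_{\sigma_j}(F_j)$ to the initial segment $F_j=(\sigma_0<\cdots<\sigma_j)$. The incidence numbers are

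$$[\sigma_j:\sigma_{j-1}]=(-1)^j\,o_{\sigma_j}(F_j)\,o_{\sigma_{j-1}}(F_{j-1}).$$

Put $F^*=(\sigma_{2k}^*<\cdots<\sigma_0^*)$. For a $j$-cell $\sigma$ and a maximal chain $F$ through it, define

$$\eta(\sigma)=o(F)\,o_\sigma(F_j)\,o_{\sigma^*}(F^*_{2k-j}).$$

Changing one member of $F$ other than $\sigma$ reverses exactly two of the three signs. Any two maximal chains through $\sigma$ are connected by such changes, because the subdivided closed cells $\sigma$ and $\sigma^*$ are triangulated balls. So $\eta(\sigma)$ does not depend on $F$. For $x,y\in C$ we set

$$\omega(x,y)=\sum_{\dim\sigma=k}\eta(\sigma)\,x_\sigma\,y_{\sigma^*}.\tag{3.1}$$

The involution of the barycentric subdivision has no fixed points, so it has degree $-1$ by the Lefschetz theorem. Reversing the order of $2k+1$ vertices has sign $(-1)^k=1$. Hence $o(F^*)=-o(F)$, and $\eta(\sigma^*)=-\eta(\sigma)$. Thus $\omega$ is skew-symmetric and unimodular. This is where the parity of $k$ enters.

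Let $\beta$ be a $(k+1)$-cell and $\sigma$ a facet of $\beta$. Using a maximal chain through both, we obtain

$$[\beta:\sigma]\,\eta(\sigma)\,[\sigma^*:\beta^*]=-\eta(\beta).$$

Therefore $\omega(\partial\beta,y)=-\eta(\beta)\,(\partial y)_{\beta^*}$ for all $y\in C$. It follows that

$$Z=\{y\in C:\ \omega(z,y)=0\text{ for all }z\in Z\}.\tag{3.2}$$

If $X$ has $2N$ cells of dimension $k$, then by (3.2) the lattice $Z$ has rank $N$.

*Step 2. Coordinates.* Fix a basis of $Z$, and let $M$ be the $2N\times N$ matrix that has this basis as its columns. For a set $T$ of $k$-cells, let $C(T)$ be the group of chains supported in $T$.

The complex defined by $T$ has $k$th homology $Z\cap C(T)$. The boundary map identifies its $(k-1)$st homology with $C/(Z+C(T))$. Hence $T$ is a $k$-tree exactly when the rows of $M$ outside $T$ form a nonsingular square matrix. In that case $H(T)$ is the cokernel of that matrix.

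Label and orient the $k$-cells as $e_1,f_1,\dots,e_N,f_N$, so that $e_j$ and $f_j$ are dual and $\omega(e_j,f_j)=1$. Let $A$ and $B$ be the blocks of $M$ formed by the rows $e_j$ and the rows $f_j$, respectively. By (3.2),

$$A^{\mathsf T}B=B^{\mathsf T}A.\tag{3.3}$$

We also claim that

$$y^{\mathsf T}A^{\mathsf T}By\ \text{ is even for all }y\in\mathbb Z^N.\tag{3.4}$$

Equivalently, the sum $\sum_jz_{e_j}z_{f_j}$ is even for all $z\in Z$. By (3.3), this sum is additive modulo 2 on $Z$. It vanishes on each generator $\partial\beta$, since $\sigma<\beta$ and $\sigma^*<\beta$ would give $\beta^*<\sigma<\beta$. This proves (3.4).

Suppose that $T=\{f_1,\dots,f_N\}$ is a tree. Then $S=BA^{-1}$ is symmetric, and $H(T)=\mathbb Z^N/A\mathbb Z^N$. If $x$ is supported on the $e_j$, the chain $t$ in (2.1) has coordinates $-Sx$ on the $f_j$. Hence

$$q_T(x)=\tfrac12\,x^{\mathsf T}Sx,\qquad G(T)=\sum_{x\in\mathbb Z^N/A\mathbb Z^N}e^{\pi i\,x^{\mathsf T}Sx}.\tag{3.5}$$

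Replacing $x$ by $x+Ay$ changes $x^{\mathsf T}Sx$ by $2x^{\mathsf T}By+y^{\mathsf T}A^{\mathsf T}By$, which is even. So $q_T$ is well defined. It is also nondegenerate: if $x$ and $Sx$ are both integral, then $(x,Sx)$ is an integral cycle, and so $x\in A\mathbb Z^N$.

The Gauss sum of a nondegenerate quadratic form on a finite abelian group $H$ is $|H|^{1/2}$ times an eighth root of unity. This is Milgram's formula [8, Appendix 4], combined with Wall's theorem [14] that every such form is the discriminant form of an even lattice. This gives (2.2).

If $|H(T)|$ is odd, pairing $h$ with $-h$ shows that $G(T)=1+2\gamma$ for an algebraic integer $\gamma$. Then $G(T)^2\equiv1\pmod{4\mathbb Z[i]}$, and (2.3) follows from (2.2).

*Step 3. The determinant.* For $I\subseteq\{1,\dots,N\}$, put

$$T_I=\{e_j:j\in I\}\cup\{f_j:j\notin I\}.$$

These are all the sets $T$ with $T=T^\vee$. Replace the basis vectors $(e_j,f_j)$ by $(f_j,-e_j)$ for each $j\in I$. This gives a basis as in Step 2 that is adapted to $T_I$. The new blocks $A_I$ and $B_I$ arise from $A$ and $B$ by replacing the $j$th rows $(a_j,b_j)$ with $(b_j,-a_j)$ for each $j\in I$.

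Let $W$ be the product of all the weights, and let $u_\sigma=(w_{\sigma^*}/w_\sigma)^{1/2}$. For every set $T$ of $k$-cells,

$$\prod_{\sigma\notin T}u_\sigma^2=\frac{w(T)\,w(T^\vee)}{W}.$$

Put $U=\operatorname{diag}(u_{e_1},\dots,u_{e_N})$. By (3.3) and the Cauchy–Binet formula,

$$\big|\det(UA-iU^{-1}B)\big|^2=\det\big(A^{\mathsf T}U^2A+B^{\mathsf T}U^{-2}B\big)=\frac{\tau_k(X;w)}{W}.\tag{3.6}$$

On the other hand, linearity of the determinant in each row gives

$$\det(UA-iU^{-1}B)=W^{-1/2}\sum_I(-i)^{|I|}\det A_I\;w(T_I).\tag{3.7}$$

Since $M$ has rank $N$, the middle expression in (3.6) is positive. So some $\det A_I$ is nonzero, and self-dual trees exist. From now on we choose the labeling so that $T_\varnothing$ is one of them. We shall prove that

$$\frac{G(T_I)^2}{\det A_I}=(-i)^{|I|}\,\frac{G(T_\varnothing)^2}{\det A}\qquad\text{whenever }\det A_I\ne0.\tag{3.8}$$

By (2.2), the fraction on the right has modulus 1. Therefore (3.6)–(3.8) imply (2.4).

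*Step 4. Proof of (3.8).* For $0<\varepsilon\le1$, set

$$P_I=A_I-i\varepsilon B_I,\qquad Q_I=B_I+i\varepsilon A_I.$$

By (3.3), the matrix $P_I^{\mathsf T}Q_I$ is symmetric, and

$$\overline P_I^{\,\mathsf T}Q_I-\overline Q_I^{\,\mathsf T}P_I=2i\varepsilon\,M^{\mathsf T}M.$$

As $M^{\mathsf T}M$ is positive definite, $P_I$ is invertible for every $I$, whether or not $T_I$ is a tree. Moreover, $\Omega_I=Q_IP_I^{-1}$ is symmetric with positive definite imaginary part. Hence the series

$$\theta(\Omega_I)=\sum_{x\in\mathbb Z^N}e^{\pi i\,x^{\mathsf T}\Omega_Ix}$$

converges absolutely.

Consider the effect of adding one element to $I$. To simplify the notation, suppose this element is 1, and put $J=I\cup\{1\}$. The first row of $P_J$ is the first row of $Q_I$, and the first row of $Q_J$ is minus the first row of $P_I$. The other rows are unchanged. Consequently, if

$$\Omega_I=\begin{pmatrix}p&b^{\mathsf T}\\ b&R\end{pmatrix},$$

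then

$$\Omega_J=\begin{pmatrix}-1/p&b^{\mathsf T}/p\\ b/p&R-bb^{\mathsf T}/p\end{pmatrix},\qquad\det P_J=p\det P_I.$$

For $\operatorname{Im}p>0$ and $v\in\mathbb C$, Poisson summation gives

$$\sum_{\ell\in\mathbb Z}e^{\pi ip\ell^2+2\pi i\ell v}=(-ip)^{-1/2}\sum_{\ell\in\mathbb Z}e^{-\pi i(\ell-v)^2/p}.$$

Apply this to the first summation variable in $\theta(\Omega_I)$, with $v=b^{\mathsf T}(x_2,\dots,x_N)^{\mathsf T}$. We obtain $\theta(\Omega_J)^2=-ip\,\theta(\Omega_I)^2$. By induction on $|I|$,

$$\frac{\theta(\Omega_I)^2}{\det P_I}=(-i)^{|I|}\,\frac{\theta(\Omega_\varnothing)^2}{\det P_\varnothing}.\tag{3.9}$$

Now suppose that $\det A_I\ne0$, and write $\Sigma=B_IA_I^{-1}$. Then

$$\Omega_I=(\Sigma+i\varepsilon)(1-i\varepsilon\Sigma)^{-1}=\Sigma+i\varepsilon D_\varepsilon,\qquad D_\varepsilon=(1+\Sigma^2)(1-i\varepsilon\Sigma)^{-1}.$$

We have $\operatorname{Re}D_\varepsilon=(1+\Sigma^2)(1+\varepsilon^2\Sigma^2)^{-1}\ge1$, and $D_\varepsilon\to1+\Sigma^2$ as $\varepsilon\to0$.

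By Step 2, the factor $e^{\pi ix^{\mathsf T}\Sigma x}$ is constant on each coset of $A_I\mathbb Z^N$. On one coset, the sum of the remaining factors $\exp(-\pi\varepsilon\,x^{\mathsf T}D_\varepsilon x)$ is a Riemann sum in the variable $y=\sqrt\varepsilon\,x$. Its terms are dominated by $e^{-\pi|y|^2}$. Using (3.5), we obtain

$$\lim_{\varepsilon\to0}\varepsilon^{N/2}\theta(\Omega_I)=\frac{G(T_I)}{|\det A_I|}\int_{\mathbb R^N}e^{-\pi y^{\mathsf T}(1+\Sigma^2)y}\,dy=\frac{G(T_I)}{\sqrt{\det M^{\mathsf T}M}}.$$

The last equality holds because $A_I^{\mathsf T}(1+\Sigma^2)A_I=M^{\mathsf T}M$. The final denominator does not depend on $I$, and $\det P_I\to\det A_I$. Multiplying (3.9) by $\varepsilon^N$ and letting $\varepsilon\to0$ therefore gives (3.8). This proves (2.4).

By (2.2), the sum $\sum_TG(T)^2$ is a Gaussian integer, so $\tau_k(X)$ is a sum of two squares. An orientation-reversing automorphism that commutes with the duality permutes $\mathrm{SD}(X)$ and changes $\omega$ into $-\omega$. It thus takes each self-dual tree to one with the complex conjugate Gauss sum. If such an automorphism exists, $\sum_TG(T)^2$ is a rational integer, and $\tau_k(X)$ is its square. $\square$

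## 4. Proof of Theorem 2.2

Kalai's refinement of (1.1) by degrees [4, Theorem 3′] states, for $n=2k+2$, that

$$\sum_T|H(T)|^2\prod_vx_v^{\deg_T(v)}=(x_1\cdots x_n)^s(x_1+\cdots+x_n)^r.\tag{4.1}$$

Take $w_\sigma=\prod_{v\in\sigma}x_v$ in Theorem 2.1. There are $N=r+s$ complementary pairs, and $w_\sigma w_{\sigma^*}=x_1\cdots x_n$ for each of them. Every $k$-tree $T$ omits exactly $N$ faces, so

$$w(T^\vee)=\prod_{\sigma\notin T}\frac{x_1\cdots x_n}{w_\sigma}=\frac{W}{W/w(T)}=w(T).$$

Let $\Phi$ be the polynomial on the left-hand side of (2.5), and let $\overline\Phi$ be obtained by conjugating its coefficients. By (2.4) and (4.1),

$$\Phi\,\overline\Phi=(x_1\cdots x_n)^{2s}(x_1^2+\cdots+x_n^2)^r.$$

The polynomials $x_v$ and $x_1^2+\cdots+x_n^2$ are irreducible over $\mathbb C$ and have real coefficients. Each of them therefore divides $\Phi$ and $\overline\Phi$ to the same power. So (2.5) holds up to a constant factor.

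To find the constant, consider the term of degree $r+s=N$ in $x_n$. The only tree that contributes to it consists of all $k$-faces containing the vertex $n$. This tree is self-dual. It is a cone, so its Gauss sum is 1. Hence the constant is 1, which proves (2.5) and (2.6).

To prove (2.7), take this cone as $T_\varnothing$. The cells $e_j$ are then the $(k+1)$-subsets $\rho$ of $\{1,\dots,2k+1\}$. With suitable signs, the cycles $\partial(\rho\cup\{n\})$ form a basis of $Z$ for which $A$ is the identity matrix.

The symmetric matrix $S=B$ has entry $\pm1$ in position $(\rho,\rho')$ if $|\rho\cap\rho'|=1$, and entry 0 otherwise. Let $S[I]$ denote its principal submatrix indexed by $I$. Then $\det A_I=\det S[I]$, and (3.8) shows that whenever $T_I$ is a tree,

$$|H(T_I)|=|\det S[I]|,\qquad G(T_I)^2=(-i)^{|I|}\det S[I].\tag{4.2}$$

Up to a signed permutation of its rows, $S$ is the $k$th boundary matrix of the simplex on $2k+1$ vertices. This matrix has rank $r$. On that simplex $\partial\partial^{\mathsf T}+\partial^{\mathsf T}\partial=(2k+1)\,\mathrm{Id}$. So the matrix $|S|=(S^2)^{1/2}$ has the eigenvalue $\sqrt{n-1}$ with multiplicity $r$, and its other eigenvalues are 0.

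The inequalities $-|S|\le S\le|S|$ between quadratic forms pass to principal submatrices. They give $|\det S[I]|\le\det\big(|S|[I]\big)$. Summing over $I$, we obtain

$$\sum_{T\in\mathrm{SD}(\partial\Delta_n)}|H(T)|\le\det(1+|S|)=\big(1+\sqrt{n-1}\,\big)^r.$$

For the lower bound, let $I_1$ consist of the $2k+1$ sets

$$\rho_j=\{j,j+1,\dots,j+k\},$$

with entries taken modulo $2k+1$. We have $|\rho_j\cap\rho_l|=1$ exactly when $l-j\equiv\pm k\pmod{2k+1}$. So $S[I_1]$ is a signed adjacency matrix of a cycle of length $2k+1$, and its determinant is $\pm2$.

Let $I_2$ be obtained by removing one element from $I_1$. Then $S[I_2]$ is a signed adjacency matrix of a path with $2k$ vertices, and its determinant is $\pm1$. Thus $T_1=T_{I_1}$ and $T_2=T_{I_2}$ are self-dual trees. They differ in a single complementary pair, and by (4.2) and (2.3),

$$G(T_1)^2=\pm2i,\qquad G(T_2)^2=1.\tag{4.3}$$

Take real parts in (2.6). Each term is at most $|H(T)|$, and the inequality is strict for $T_1$. This gives the first inequality in (2.7). $\square$

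For $k=2$, each of the twelve projective planes has $G(T)=1\pm i$, and every other self-dual tree has $G(T)=1$. Formula (2.6) then gives the count of 216 quoted in Section 1.

## 5. Proof of Theorem 2.3

We first show that certain integer weights can be realized by changing the sphere. Call a regular cell sphere *piecewise linear* if its barycentric subdivision is a PL sphere. We use the following standard facts (see [1, §4.7] and [10, Chapter 3]).

- A regular cell decomposition of a PL sphere into PL balls is piecewise linear.
- The closed cells of a piecewise linear cell sphere are PL balls, and the opposite of its cell poset is again the cell poset of a piecewise linear cell sphere.
- The closure of the complement of a full-dimensional PL ball in a PL sphere is a PL ball.

Let $X$ be a piecewise linear antipodally self-dual sphere, $\gamma$ a $k$-cell, and $\varphi$ a facet of $\gamma$. View the closure of $\gamma$ as the cone over its boundary. Let $\varphi'$ be the cone over the boundary of $\varphi$. It splits $\gamma$ into two balls: the cone $\gamma'$ over $\varphi$, and the cone $\gamma''$ over the rest of the boundary. The result is again a piecewise linear cell sphere.

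In the cell poset, this *splitting* replaces $\gamma$ by three new elements, with the following cover relations.

- $\varphi'$ covers the elements covered by $\varphi$.
- $\gamma'$ covers $\varphi$ and $\varphi'$.
- $\gamma''$ covers $\varphi'$ and all the facets of $\gamma$ other than $\varphi$.
- The elements that covered $\gamma$ now cover both $\gamma'$ and $\gamma''$.

The order among the old elements is unchanged.

Next, perform the same operation in the opposite poset, on the pair $(\gamma^*,\varphi^*)$. This replaces $\gamma^*$ by two $k$-cells $\gamma'^*$ and $\gamma''^*$, each with the same boundary as $\gamma^*$. It also inserts a $(k+1)$-cell $\varphi'^*$ between them. By the facts above, we obtain a piecewise linear cell sphere $\widetilde X$.

Neither operation changes the lists of covers used to define the other. So the two operations commute, and the duality extends to $\widetilde X$ as the notation indicates.

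No cell of $\widetilde X$ is comparable with its dual. For the old cells this is inherited from $X$. The new $k$-cells are distinct from their duals and have the same dimension. Finally, $\varphi'$ is covered only by $\gamma'$ and $\gamma''$, while $\varphi'^*$ covers only $\gamma'^*$ and $\gamma''^*$. Thus $\widetilde X$ is antipodally self-dual.

Suppose that $w_\gamma=1$ and $w_{\gamma^*}=c'+c''$, with $c',c''>0$. Define weights $\widetilde w$ on $\widetilde X$ by giving weight 1 to $\gamma'$ and $\gamma''$, giving weights $c'$ and $c''$ to their duals, and keeping all other weights. We claim that

$$\tau_k(\widetilde X;\widetilde w)=\tau_k(X;w).\tag{5.1}$$

A $k$-tree $\widetilde T$ of $\widetilde X$ contains at most one of $\gamma'^*$ and $\gamma''^*$, since these two cells support a cycle. It contains at least one of $\gamma'$ and $\gamma''$, since otherwise $\partial\gamma'$ would have infinite order in homology.

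To any set $\widetilde T$ with these two properties, associate a set $T$ of $k$-cells of $X$ as follows. It contains $\gamma$ if $\widetilde T$ contains both pieces of $\gamma$. It contains $\gamma^*$ if $\widetilde T$ contains a copy of $\gamma^*$. It agrees with $\widetilde T$ on all other cells.

The complexes defined by $\widetilde T$ and $T$ are homeomorphic, or they differ by one elementary collapse through $\varphi'$. So they have the same homology. Recall that

$$w(T)\,w(T^\vee)=\prod_{\sigma\in T}w_\sigma\prod_{\sigma\notin T}w_{\sigma^*}.$$

Sum the corresponding product over all $\widetilde T$ that give the same $T$. If $\gamma^*\in T$, the choice of a copy contributes $c'+c''$. If $\gamma\notin T$, the choice of the omitted piece contributes $c'+c''$. These are exactly the factors required, and (5.1) follows.

Now let $w$ be a positive integer weighting in which at least one cell of each pair has weight 1. Applying (5.1) with $c'=1$ preserves this property and lowers $\sum_\sigma(w_\sigma-1)$ by one. After finitely many steps all weights equal 1. We obtain an antipodally self-dual sphere $X_w$ with

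$$\tau_k(X_w)=\tau_k(X;w).\tag{5.2}$$

Take $X=\partial\Delta_{2k+2}$, and let $T_1$ and $T_2$ be the trees in (4.3). Give weight 1 to the cells of $T_1$, weight $a$ to the single cell of $T_2\setminus T_1$, and weight $m$ to all remaining $k$-cells. Every self-dual tree other than $T_1$ and $T_2$ contains a cell of the last kind. Hence

$$\sum_{T\in\mathrm{SD}(X)}G(T)^2\,w(T)\equiv a\pm2i\pmod{m\mathbb Z[i]}.$$

By (2.4) and (5.2), the sphere $X_w$ satisfies (2.8).

It remains to prove the statement about primes.

- If $p\equiv3\pmod4$, then $p$ has even exponent in every nonzero sum of two squares, so Theorem 2.1 applies.
- If $p\equiv1\pmod4$, choose $a$ so that $p$ divides $a^2+4$ exactly once, and take $m=p^2$.
- If $p=2$, take $a=2$ and $m=16$, which gives $\tau_k\equiv8\pmod{16}$. $\square$

## 6. Concluding remarks and open problems

We have found the form that the identities of Tutte and Maxwell take when $k$ is even. Formula (2.6) replaces (1.2), and formula (2.4) replaces (1.3). Together with [6] and [7], this accounts for the middle tree numbers of antipodally self-dual spheres in all three cases of Table 1.1.

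Several questions remain. The two bounds in (2.7) differ by a factor $\exp\big(O(r/\sqrt k)\big)$, and we do not know the order of the actual excess over $n^{r/2}$. We also have no formula for the unweighted number of self-dual trees.

The right-hand side of (2.5) has nonnegative coefficients. It would be interesting to explain the cancellation on the left-hand side combinatorially, and to identify a natural family of objects that survives it.

Finally, the spheres built in Section 5 have distinct cells with the same boundary, so they are not boundaries of convex polytopes. It is natural to ask whether Theorem 2.3 remains true for antipodally self-dual polytopes.
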